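\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cz}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Co-periodic stability for the derivative NLS]{The complete co-periodic stability classification of periodic waves for the cubic derivative NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

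\begin{abstract}
We consider the four parameter family of all traveling waves of the cubic derivative non-linear Schr\"odinger equation (DNLS) whose modulus is periodic and non-constant. For every such wave we decide both spectral and orbital stability under co-periodic perturbations.

The square of the modulus oscillates between two roots of a quartic. If the other two roots are real, the wave is orbitally stable in $H^1$. This covers all the bell-shaped waves for which Hakkaev, Stanislavova and Stefanov gave a spectral stability criterion. If the other two roots are not real, stability is determined by the sign of an explicit expression in complete elliptic integrals. The waves on the threshold are spectrally stable but orbitally unstable, except for those with zero frequency and zero mean, which are orbitally stable. No step of the proof is numerical.
\end{abstract}

\maketitle

\section{Introduction}
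The subject of this paper is the cubic derivative non-linear Schr\"odinger equation
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0,
\end{equation}
a model for Alfv\'en waves which is completely integrable \cite{KN}. We pose it in
$$H^1_\ga=\{q\in H^1_{loc}(\R):\ q(x+L)=e^{i\ga}q(x)\},$$
so that $\ga=0$ is the periodic problem. Smooth solutions conserve the mass, momentum and energy,
\begin{gather*}
M=\int_0^L|q|^2,\qquad P=\int_0^L\Im(\bar qq_x)+\tfrac12|q|^4,\\
H=\int_0^L|q_x|^2+\tfrac32|q|^2\Im(\bar qq_x)+\tfrac12|q|^6 .
\end{gather*}
The periodic Cauchy problem is locally well-posed in $H^s$, $s\ge\frac12$, by Herr \cite{Herr}. Bahouri and Perelman \cite{BP} recently proved that it is globally well-posed in $H^1$, for data of any size.

On the line, the exponentially decaying solitons are all orbitally stable \cite{CO}. Much less is known about periodic waves. Imamura \cite{Im} gave a sufficient condition for orbital stability on certain branches, and Hayashi \cite{Ha} studied the long period limit. Chen, Pelinovsky and Upsal \cite{CPU} described all periodic waves through the Lax pair and, with the help of numerics, their stability under perturbations on the whole line.

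The work closest to ours is that of Hakkaev, Stanislavova and Stefanov \cite{HSS}, on a three parameter family of non-vanishing bell-shaped waves. Their main theorem reduces co-periodic spectral stability to the sign of a $2\times2$ determinant, and they exhibit a region of stable waves. The sign is not determined on the whole family, and the non-degeneracy conditions are checked on plots. We settle the question for this family and for all other periodic waves, at both the spectral and the non-linear level.

\subsection{Description of the waves}
The function $e^{i\om t}Q(x-ct)$ solves \eqref{dnls} if and only if
\begin{equation}\label{prof}
Q''-icQ'-\om Q+i(\rho Q)'=0,\qquad \rho:=|Q|^2.
\end{equation}
Write $Q=\Psi\exp\big(\frac{ic}2x-\frac{3i}4\int_0^x\rho\big)$ and $J=\Im(\bar\Psi\Psi')$. Then \eqref{prof} becomes
\begin{equation}\label{psi}
-\Psi''+\Big(\mu+\frac c2\rho-\frac3{16}\rho^2\Big)\Psi=0,\qquad \mu=\om-\frac{c^2}4-\frac J2 .
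\end{equation}
The coefficient is real, so $J$ is constant. A second constant $h$ is defined by
$$|\Psi'|^2-\mu\rho-\frac c4\rho^2+\frac1{16}\rho^3=h+cJ.$$
Since $\rho|\Psi'|^2=\frac14\rho'^2+J^2$, we obtain
\begin{equation}\label{F}
\rho'^2=4F(\rho),\qquad F(\rho)=h\rho+\om\rho^2-\Big(J-\frac c2\rho+\frac14\rho^2\Big)^2 .
\end{equation}

\begin{definition}
A wave is a solution $Q$ of \eqref{prof} for which $\rho$ is periodic and non-constant. We denote by $L$ the minimal period of $\rho$.
\end{definition}

For a wave, $\rho$ oscillates between two simple roots $0\le\rho_3<\rho_4$ of $F$, and $F>0$ between them. Conversely, each such pair of roots gives a wave, unique up to phase and translation. We normalize it by $\Psi(0)=\sqrt{\rho_4}$, $\Psi'(0)=iJ/\sqrt{\rho_4}$. The Cauchy data at $0$ and at $L$ differ by a phase, so $Q\in H^1_\ga$ for some $\ga$. The waves form a real analytic manifold with local coordinates $(c,\om,J,h)$. It includes the waves with $\rho_3=0$, which vanish once per period.

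The remaining roots of $F$ are denoted by $\rho_1,\rho_2$. We have $\rho_1\rho_2\rho_3\rho_4=16J^2$, so we may choose $s_1,\dots,s_4$ with
\begin{equation}\label{s}
\rho_j=2s_j^2,\qquad s_4>0,\qquad s_1s_2s_3s_4=J.
\end{equation}
If $\rho_1,\rho_2$ are not real, we take $s_2=\bar s_1$ with $\Re s_1>0$, $\Im s_1>0$. Then $s_3$ has the sign of $J$.

\subsection{The linearized equation}
Substituting $q=e^{i\om t}(Q+w)(t,x-ct)$ in \eqref{dnls} and keeping the terms linear in $w$ gives
$$w_t=\ca w:=iw''+cw'-i\om w-(2|Q|^2w+Q^2\bar w)'.$$
We regard $H^1_\ga$ as a real space, and complexify it when speaking of eigenvalues of $\ca$. Put
$$d(q)=\inf_{\theta,x_0}\|q-e^{i\theta}Q(\cdot-x_0)\|_{H^1(0,L)}.$$

\begin{definition}
A wave is spectrally stable if $\ca$ has no eigenvalue with positive real part and eigenfunction in $H^1_\ga$. It is orbitally stable if for each $\epsilon>0$ there is $\delta>0$ such that every solution $q\in C([0,T);H^1_\ga)$ which conserves $M,P,H$ and has $d(q(0))<\delta$ satisfies $d(q(t))<\epsilon$ for all $t<T$.
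\end{definition}

For $\ga=0$, every $H^1$ datum gives such a solution with $T=\infty$, by \cite{Herr,BP}. Perturbations whose period is a proper multiple of $L$ are not considered in this paper.

\subsection{Main results}
Let $K(k)$, $E(k)$ be the complete elliptic integrals. For $0<\vartheta<\pi$ put
$$g(\vartheta)=\frac{E(k)-(1-k^2)K(k)}{k\sqrt{1-k^2}\,K(k)},\qquad k=\sin\frac\vartheta2 .$$
If $\rho_1,\rho_2$ are not real, let $\vartheta=\big|\arg\frac{\rho_4-\rho_1}{\rho_3-\rho_1}\big|$ and
\begin{equation}\label{Delta}
\Delta=\big|s_3s_4+|s_1|^2\big|-(s_4+s_3)\Re s_1+(s_4-s_3)\,g(\vartheta)\Im s_1 .
\end{equation}

\begin{theorem}\label{main}
Let $Q$ be a wave. If all the roots of $F$ are real, then $Q$ is spectrally and orbitally stable. Otherwise, the following holds.
\begin{enumerate}
\item If $\Delta>0$, then $Q$ is spectrally and orbitally stable.
\item If $\Delta<0$, then $\ca$ has a positive eigenvalue and $Q$ is orbitally unstable.
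\item If $\Delta=0$, then $Q$ is spectrally stable. It is orbitally stable if and only if $\om=0$ and $\int_0^LQ\,dx=0$.
\end{enumerate}
For each orbitally unstable wave there is an explicit smooth global solution $\hat q(t)\in H^1_\ga$ such that $d(\hat q(t))\to0$ as $t\to-\infty$, while $d(\hat q(t))\not\equiv0$.
\end{theorem}

Each alternative in (1)--(3) occurs, even among waves with $\ga=0$; see the remark after Lemma \ref{signs}.

The waves in the main theorem of \cite{HSS} have $J=0$ and $\rho_3>0$. In that case $0$ is a third real root of $F$, so the fourth root is real too. This gives the following.

\begin{corollary}
Every non-vanishing wave with $J=0$ is spectrally and orbitally stable. In particular, all the waves covered by the criterion of \cite[Theorem 1]{HSS} are stable.
\end{corollary}

Several ideas in the proof come from earlier work. Gallay and Haragus \cite{GH} studied the cubic NLS under perturbations with the same period and Floquet multiplier. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} showed that co-periodic stability is governed by the signature of the Hessian of an action integral, when this Hessian is non-singular. Formula \eqref{count} below is a version of their count. We evaluate the signature for all waves, using as coordinates the branch points of the spectral curve of \cite{Ka,CPU}, as is done in Whitham theory \cite{FFM}. The unstable solutions come from the Darboux transformation of \eqref{dnls}, see \cite{XHW}, applied in the manner of \cite{EFM}. Related instabilities are known for cnoidal waves of the modified KdV equation \cite{KD}, and for two-pulse waves of long period in KdV and Euler--Korteweg type models \cite{Co}. We prove the versions that we use.

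The paper is organized as follows. In Section \ref{sec2} we reparametrize the waves and differentiate their period and conserved quantities. In Section \ref{sec3} we find the kernel and the Morse index of the constrained Hessian. The stability statements are proved in Section \ref{sec4}, and the instability statements in Section \ref{sec5}.

\section{Some preliminaries}\label{sec2}

\subsection{An alternative parametrization of the waves}
Let $p(\ze)=\ze^2-c\ze+\om$, and put
$$A=\tfrac12\big(p(\ze)+\ze\rho\big),\qquad B=(\ze+\rho-c)Q-iQ'.$$
For real $\ze$, equation \eqref{prof} and the definitions of $J,h$ give
\begin{equation}\label{AB}
B'=i\ze B-2iAQ,\qquad \Im(Q\bar B)=\tfrac12\rho',\qquad |B|^2=\tfrac12\ze\rho^2+p(\ze)\rho+2J\ze+h.
\end{equation}
Consequently
\begin{equation}\label{R}
4A^2-2\ze|B|^2=R(\ze):=p(\ze)^2-4J\ze^2-2h\ze .
\end{equation}
Up to scaling, $R$ is the Lax polynomial of \cite{CPU}. We claim that its roots are
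\begin{equation}\label{zeta}
\ze_{1,2}=\tfrac14\big(s_4+s_3\pm(s_1+s_2)\big)^2,\qquad \ze_{3,4}=\tfrac14\big(s_4-s_3\pm(s_1-s_2)\big)^2 .
\end{equation}
Indeed, let $\sigma=s_3s_4$, $\tau=s_1s_2$, $r=s_3^2+s_4^2-c$. Comparing coefficients in $-F(2n)=\prod_j(n-s_j^2)$ gives
$$2c=\textstyle\sum_j s_j^2,\qquad 4\om=r^2-(\sigma-\tau)^2,\qquad 2h=c(\sigma-\tau)^2-r(\sigma^2-\tau^2).$$
Together with $\sigma\tau=J$, this shows that $R=R_+R_-$, where
$$R_\pm(\ze)=\ze^2-\big(c\pm(\sigma+\tau)\big)\ze+\tfrac14\big(r\pm(\sigma-\tau)\big)^2.$$
The roots of $R_+$ are $\ze_{1,2}$ and those of $R_-$ are $\ze_{3,4}$.

The numbers $\sigma,\tau$ are real and not both zero, and $\sigma^2,\tau^2,\sigma\tau,r$ are analytic in the parameters. Hence $R_\pm$ are locally analytic in the parameters, up to interchanging them. From \eqref{zeta},
\begin{align*}
U_1&:=(\ze_1-\ze_3)(\ze_2-\ze_4)=\tfrac14(\rho_4-\rho_1)(\rho_3-\rho_2),\\
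U_2&:=(\ze_1-\ze_4)(\ze_2-\ze_3)=\tfrac14(\rho_4-\rho_2)(\rho_3-\rho_1).
\end{align*}
These numbers are either both positive, or non-real and conjugate. In particular $R_+$ and $R_-$ have no common root. Moreover $R$ has simple roots exactly when $\rho_1\neq\rho_2$.

The map from $(c,\om,J,h)$ to the coefficients of $R$ has Jacobian $\pm32\om$. Also, every real monic quartic close to $R$ with non-negative constant term belongs to a wave close to $Q$.

\subsection{The derivatives of the period}
In $L=\int_{\rho_3}^{\rho_4}F^{-1/2}d\rho$ substitute $u=\frac14(\rho_4-\rho_1)(\rho_4-\rho_2)\frac{\rho-\rho_3}{\rho_4-\rho}$. This gives
\begin{equation}\label{L}
L=2\int_0^\infty\frac{du}{\sqrt{u(u+U_1)(u+U_2)}} .
\end{equation}
The right side is a holomorphic function of $\ze_1,\dots,\ze_4$, and we put $L_j=\p L/\p\ze_j$. The products $L_1L_2$ and $L_3L_4$ are real and locally continuous in the parameters. We call a wave \emph{regular} if both are positive.

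If $\rho_1,\rho_2$ are not real, then $\ze_1>\ze_2\ge0$ and $\ze_4=\bar\ze_3$. In this case we write
$$x_1=\ze_1-\Re\ze_3,\qquad x_2=\Re\ze_3-\ze_2,\qquad y=\Im\ze_3>0.$$
The substitution that led to \eqref{L} also shows that
\begin{equation}\label{Lgap}
L=2\int_{\ze_2}^{\ze_1}\frac{d\ze}{\sqrt{(\ze_1-\ze)(\ze-\ze_2)}\;|\ze-\ze_3|}.
\end{equation}

\begin{lemma}\label{signs}
\begin{enumerate}
\item If $\rho_1,\rho_2$ are real, the wave is regular unless, up to interchanging $R_\pm$,
\begin{equation}\label{trig}
\ze_1=\ze_2=\Re\ze_3>0,\qquad \ze_4=\bar\ze_3\notin\R .
\end{equation}
\item If $\rho_1,\rho_2$ are not real, then $L_3L_4>0$ and $L_1L_2$ has the sign of $\Delta$.
\item If $\Delta=0$, then $L_j=0$ for exactly one $j\in\{1,2\}$. For this $j$, we have $\p\Delta/\p x_j<0$, with $\Delta$ viewed as a function of $(x_1,x_2,y)$. In particular the wave is a limit of regular waves.
\end{enumerate}
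\end{lemma}

\begin{proof}
(1) We have $\rho_1\rho_2=4\tau^2\ge0$, so there are two cases.

If $\rho_1,\rho_2\ge0$, all $\ze_j$ are real. Since $U_1,U_2>0$, the numbers $\ze_1-\ze_3$, $\ze_2-\ze_4$ have the same sign, and so do $\ze_1-\ze_4$, $\ze_2-\ze_3$. These two pairs have equal sums, so all four differences have the same sign. As $\p L/\p U_1$ and $\p L/\p U_2$ are negative, the chain rule gives $L_1L_2>0$ and $L_3L_4>0$.

If $\rho_1,\rho_2\le0$, then $\ze_{1,2}=m_1\pm iy_1$ and $\ze_{3,4}=m_3\pm iy_3$, and we may take $y_1,y_3\ge0$. Now $L_1L_2=|L_1|^2$, $L_3L_4=|L_3|^2$, and $U_{1,2}=(m_1-m_3)^2+(y_1\mp y_3)^2$. If $m_1\ne m_3$, then $\p_{m_1}L=-\p_{m_3}L\neq0$ and the wave is regular. If $m_1=m_3$, then $y_1\neq y_3$, say $y_1<y_3$, and Landen's transformation gives $L=\frac4{y_3}K(y_1/y_3)$. So $\p_{y_3}L<0$, and $\p_{y_1}L>0$ unless $y_1=0$. In the last case $\ze_1=\frac14(s_4\pm s_3)^2>0$, which gives \eqref{trig}.

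(2) By \eqref{Lgap}, $\p_yL<0$, so $L_3L_4=|L_3|^2>0$. Next,
$$\vartheta=|\arg U_1|=\arctan\frac{x_1}y+\arctan\frac{x_2}y,$$
and \eqref{L} reads $L=4K(\sin\frac\vartheta2)\big[(x_1^2+y^2)(x_2^2+y^2)\big]^{-1/4}$. Since $g=2\frac d{d\vartheta}\log K(\sin\frac\vartheta2)$, we get
$$\frac{L_1}L=\frac{yg-x_1}{2(x_1^2+y^2)},\qquad \frac{L_2}L=\frac{x_2-yg}{2(x_2^2+y^2)} .$$
The inequality $E<K$ gives $0<yg<y\tan\frac\vartheta2\le\max(x_1,x_2)$. Therefore $L_1,L_2$ do not both vanish, and $L_1L_2$ has the sign of $yg-\min(x_1,x_2)$. By \eqref{zeta},
$$y=(s_4-s_3)\Im s_1,\qquad \tfrac12(x_1+x_2)=(s_4+s_3)\Re s_1,\qquad \tfrac12(x_1-x_2)=s_3s_4+|s_1|^2 .$$
Hence $\Delta=yg-\min(x_1,x_2)$.

(3) Here $x_j=yg$, and $\Delta=yg-x_j$ nearby. Legendre's differential equation for $K$ is equivalent to $g'=\frac12(1-g^2)-g\cot\vartheta$. Since $\vartheta<\frac\pi2+\arctan g$, we have $\cot\vartheta>-g$, and so $g'<\frac12(1+g^2)$. Thus
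$$\frac{\p\Delta}{\p x_j}=\frac{g'}{1+g^2}-1<0.$$
We can decrease $x_j$ by decreasing $\ze_1$ or increasing $\ze_2$, and this preserves $R(0)\ge0$.
\end{proof}

\noindent{\bf Remark.} For any $\ze_1>\ze_2=0$ and $\Im\ze_3>0$, the relations \eqref{zeta} can be solved for $s_1=\bar s_2$ and $|s_3|<s_4$. So all $(x_1,x_2,y)$ with $x_1+x_2>0$, $y>0$ are realized by waves with $\om=0$. We have $\Delta<0$ when $x_1=x_2$, and $\Delta>0$ when $x_1\le0$ or $x_2\le0$. Hence both $L_1=0$ and $L_2=0$ occur. These waves have $\ga=0$, since for $\ze=\om=0$ the function $B\in H^1_\ga$ is a non-zero constant by \eqref{AB}.

\subsection{The derivatives of the conserved quantities}
When $J\neq0$, the wave does not vanish, and $B=(\ze-z)Q$, where
$$z(x)=c-\rho+\frac{iQ'}Q=\frac c2-\frac\rho4-\frac J\rho+\frac{i\rho'}{2\rho}.$$
We call a wave \emph{generic} if $J\om\neq0$, $\rho_1\ne\rho_2$, $z(x)\neq0$ for all $x$, and $L_h:=\p L/\p h\neq0$.

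Generic waves are dense. To see this, fix $c,\om,J$ with $J\om\ne0$ and vary $h$. The polynomial $F$ has a multiple root for only finitely many $h$. The function $z$ can vanish only if $\rho_3$ or $\rho_4$ solves $\rho^2-2c\rho+4J=0$, and $\rho_3,\rho_4$ are strictly monotone in $h$. Finally, $L$ is analytic in $h$ and not constant. Indeed, as $h$ increases, either $\rho_3$ or $\rho_4$ reaches a multiple root and $L\to\infty$, or the wave persists for all $h$ and $L=O(h^{-1/3})$.

Let $\Pi=(L,\ga,M,P)$, viewed as a local map on the manifold of waves.

\begin{proposition}\label{var}
At a generic wave,
\begin{equation}\label{dPi}
d(L,\ \ga,\ M+\ga,\ P)=\sum_{j=1}^4\Big(1,\ \frac\om{\ze_j},\ c-\ze_j,\ 2J-p(\ze_j)\Big)L_j\,d\ze_j .
\end{equation}
At every wave, the Jacobian of $\Pi$ with respect to $(c,\om,J,h)$ equals $\pm32L_1L_2L_3L_4$.
\end{proposition}

\begin{proof}
The first identity in \eqref{AB}, and \eqref{R} written with $|B|^2=\rho(\ze-z)(\ze-\bar z)$, are polynomial identities in $\ze$. Evaluating them at $\ze=z(x)$ gives
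\begin{equation}\label{z}
z'=i\big(p(z)+z\rho\big),\qquad z'^2=-R(z).
\end{equation}
Let $I_k=\int_0^Lz^kdx$, so that $I_0=L$. We integrate over a period the definition of $z$, the formula for $z'/z$, and the formula for $z'$. Since $P=\int_0^L(J+\frac c2\rho-\frac14\rho^2)=\int_0^L\rho z+2JL$, we find
$$M+\ga\equiv cL-I_1,\qquad \ga\equiv\om I_{-1},\qquad P=(2J-\om)L+cI_1-I_2,$$
where $\equiv$ means equality modulo $2\pi$.

By \eqref{z}, $I_k=\oint z^k\,dz/u$ along the closed curve $(z,z')$ on the elliptic curve $u^2=-R(z)$. The integrand is holomorphic near the branch points, so we may move the contour off them and then keep it fixed for nearby parameters. Differentiating under the integral, with $\p_j=\p/\p\ze_j$, we get
\begin{equation}\label{rauch}
\p_jI_k=\frac12\oint\frac{z^k}{z-\ze_j}\frac{dz}u,\qquad\text{hence}\qquad \p_jI_{k+1}=\tfrac12I_k+\ze_j\p_jI_k .
\end{equation}
Vi\`ete's formulas for $R$ read $2c=\sum\ze_j$, $c^2+2\om-4J=\sum_{i<j}\ze_i\ze_j$ and $\om^2=\prod\ze_j$. Thus
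$$\p_jc=\tfrac12,\qquad \p_j(2J-\om)=\tfrac12(\ze_j-c),\qquad \p_j\om=\frac{\om}{2\ze_j}.$$
Combining these with \eqref{rauch} gives \eqref{dPi}.

Let $V$ be the Vandermonde determinant of the $\ze_j$. By \eqref{dPi}, the Jacobian of $\Pi$ with respect to the $\ze_j$ is $\pm\om^{-1}V\prod L_j$. That of $(c,\om,J,h)$ is $\pm V/(32\om)$. This proves the last assertion for generic waves, and it extends to all waves by continuity.
\end{proof}

\section{Spectral properties of the Hessian}\label{sec3}
Let $S=H-cP+\lambda M$. In terms of $\nabla=\p_x+i(\frac34|q|^2-\frac c2)$,
$$S(q)=\int_0^L|\nabla q|^2+\Big(\lambda-\frac{c^2}4\Big)|q|^2+\frac c4|q|^4-\frac1{16}|q|^6 .$$
The Euler--Lagrange equation on $H^1_\ga$ is
\begin{equation}\label{EL}
-\nabla^2q+\Big(\lambda-\frac{c^2}4+\frac32\Im(\bar q\nabla q)+\frac c2|q|^2-\frac3{16}|q|^4\Big)q=0 .
\end{equation}
For its solutions $\Im(\bar q\nabla q)=J$ is constant, and \eqref{EL} is \eqref{psi} with $\lambda=\om-2J$. We fix this value of $\lambda$, so that $S'(Q)=0$.

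Since $\rho$ is not constant, $iQ$ and $Q'$ are linearly independent over $\R$. For the same reason, so are $M'(Q)=2Q$ and $P'(Q)=2\rho Q-2iQ'$. We study $S''=S''(Q)$ on
$$\cz=\{w\in H^1_\ga:\ M'(Q)w=P'(Q)w=0\}.$$
The vectors $iQ$ and $Q'$ lie in the kernel of $S''|_\cz$. Let $\cz_0$ be their $L^2$-orthogonal complement in $\cz$. The Morse index of a form is denoted by $n(\cdot)$.

\subsection{Description of the kernel}
\begin{proposition}\label{ker}
The kernel of $S''|_{\cz}$ has dimension at most $2+\dim\ker d\Pi$, and $\ca^2$ vanishes on it.
\end{proposition}

\begin{proof}
An element $w$ of the kernel satisfies $S''w=\delta c\,P'(Q)-\delta\lambda\,M'(Q)$ for some real $\delta c,\delta\lambda$. This is the linearization of the ordinary differential equation \eqref{EL} with respect to $(q,c,\lambda)$.

Near $Q$, the solutions of \eqref{EL} are parametrized by $c,\lambda$ and the Cauchy data at $0$. They are equally well parametrized by $c,\om,J,h$, a phase and a translation, because $\p_h\rho_4\ne0$ and $\rho''(0)\neq0$. Therefore $w\in\delta Q+\operatorname{span}\{iQ,Q'\}$, where $\delta Q$ is the derivative of the wave along a tangent vector $\delta$ to the manifold of waves.

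Differentiating $Q(x+L)=e^{i\ga}Q(x)$ gives
$$\delta Q(x+L)-e^{i\ga}\delta Q(x)=e^{i\ga}(i\,\delta\ga\,Q-\delta L\,Q').$$
So $w\in H^1_\ga$ forces $\delta L=\delta\ga=0$, and then $w\in\cz$ forces $\delta M=\delta P=0$. This proves the bound on the dimension. Finally, \eqref{prof} gives $\ca\,\delta Q=i\,\delta\om\,Q-\delta c\,Q'$ and $\ca(iQ)=\ca Q'=0$.
\end{proof}

\subsection{The Morse index}
\begin{proposition}\label{pos}
If $Q$ is regular, then $S''$ is coercive on $\cz_0$. If $Q$ is a limit of regular waves, then $S''\ge0$ on $\cz$.
\end{proposition}

\begin{proof}
The substitution $w(x)=e^{i\ga x/L}v(x/L)$ transfers all the forms and constraints to the space $H^1(\R/\mathbb Z)$, where they depend continuously on the wave. Each form is a compact perturbation of a coercive one. By Propositions \ref{var} and \ref{ker}, $S''|_{\cz_0}$ is non-degenerate at regular waves, so its Morse index is locally constant there. Hence it suffices to show that $n(S''|_\cz)=0$ for waves that are both regular and generic.

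\emph{Step 1: a scalar Hill operator.} Write $q=\phi e^{i\Theta}$ and $\kappa=\Theta_x$. On $L$-periodic pairs $(\phi,\kappa)\in H^1\times L^2$ consider $\Gamma=\int_0^L\kappa$ and $\tilde S=S-2J\Gamma$. Completing a square,
$$\tilde S=\int_0^L\phi'^2-W_0(\phi)+\phi^2\Big(\kappa+\frac34\phi^2-\frac c2-\frac J{\phi^2}\Big)^2-cJ,$$
where $W_0(\phi)=J^2\phi^{-2}-\mu\phi^2-\frac c4\phi^4+\frac1{16}\phi^6$. At the wave, the square vanishes and $\phi'^2+W_0(\phi)=h+cJ$. So the wave is a critical point of $\tilde S$, and
$$n(\tilde S'')=n(\cl_+),\qquad \cl_+=-\p_x^2-\tfrac12W_0''(\phi).$$
Moreover, $S''|_\cz$ has the same Morse index as the restriction of $\tilde S''$ to $\tilde\cz=\ker(P',M',\Gamma')$.

On odd functions $\cl_+\ge0$, since $\phi'$ is the Dirichlet ground state on $(0,L/2)$. Even functions correspond to the Neumann problem on $(0,L/2)$. The function $\eta=\p_h\phi$ solves $\cl_+\eta=0$, $\eta'(0)=0$. By Sturm separation with $\phi'$, it has exactly one zero in $(0,L/2)$. Differentiating $W_0(\phi(L/2))=h+cJ$ and $\phi'(L/2)=0$ in $h$ gives $\eta\eta'(L/2)=L_h/4$. Sturm oscillation theory now yields
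\begin{equation}\label{nL}
n(\cl_+)=2-\epsilon_h,\qquad\text{where $\epsilon_h=1$ if $L_h>0$, and $\epsilon_h=0$ if $L_h<0$.}
\end{equation}

\emph{Step 2: a $4\times4$ matrix.} On the tangent space to the manifold of waves, define
$$\cd=dc\otimes dP-d\lambda\otimes dM+2\,dJ\otimes d\ga-d(h+2cJ)\otimes dL .$$
Insert \eqref{dPi} in the second factors, noting that $\p_jM=-p(\ze_j)L_j/\ze_j$. The coefficient of $L_j\,d\ze_j$ is
$$\frac{p(\ze_j)}{\ze_j}(d\om-\ze_j\,dc)-2\ze_j\,dJ-dh=\frac{(dR)(\ze_j)}{2\ze_j}=-\frac{R'(\ze_j)}{2\ze_j}\,d\ze_j ,$$
where $dR$ is the differential of $R$ in the parameters. Therefore $\cd$ is symmetric and diagonal:
\begin{equation}\label{diag}
\cd=-\sum_{j=1}^4\frac{R'(\ze_j)L_j}{2\ze_j}\,d\ze_j\otimes d\ze_j .
\end{equation}
A pair of non-real conjugate roots contributes signature $(1,1)$. If $\ze_1,\ze_2$ are real, then they are positive and $R'(\ze_1)R'(\ze_2)=-(\ze_1-\ze_2)^2U_1U_2<0$. Since $L_1L_2>0$, this pair also contributes $(1,1)$. The same applies to $\ze_3,\ze_4$. So $n(\cd)=2$.

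\emph{Step 3: the count.} For $\delta\in\ker dL$, the variation $w_\delta=(\delta\phi,\delta\kappa)$ is $L$-periodic, and
$$\tilde S''(w_\delta,\cdot)=\delta c\,P'-\delta\lambda\,M'+2\,\delta J\,\Gamma'.$$
Hence $w_\delta$ is $\tilde S''$-orthogonal to $\tilde\cz$, and $\tilde S''(w_\delta,w_\delta)=\cd(\delta,\delta)$. Since $d\Pi$ is invertible, the vectors $w_\delta$ form a complement of $\tilde\cz$. Thus
$$n(\cl_+)=n(S''|_\cz)+n(\cd|_{\ker dL}).$$
On the other hand, $\cd(\p_h,\cdot)=-dL$, so $n(\cd)=n(\cd|_{\ker dL})+\epsilon_h$. Together with \eqref{nL}, this gives
\begin{equation}\label{count}
n(S''|_\cz)=2-n(\cd)=0 .
\end{equation}
\end{proof}

\section{Analysis of the stable waves}\label{sec4}

\subsection{Two sufficient conditions}
\begin{lemma}\label{spec}
If $S''\ge0$ on $\cz$, then $Q$ is spectrally stable.
\end{lemma}

\begin{proof}
Let $X(q)=iq''+cq'-i\om q-(|q|^2q)'$, so that $X(Q)=0$ and $X'(Q)=\ca$. The conservation laws say that $S'(q)$, $M'(q)$ and $P'(q)$ annihilate $X(q)$. Expanding at $Q$, we get $\ca w\in\cz$ and $S''(w,\ca w)=0$ for smooth $w\in H^1_\ga$.

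Suppose that $\ca$ has an eigenvalue with positive real part, and let $V$ be the corresponding real invariant line or plane. Then $V=\ca V\subset\cz$. On $V$ the flow $e^{t\ca}$ preserves $S''$ and tends to zero as $t\to-\infty$, so $S''$ vanishes on $V$. Since $S''|_\cz\ge0$, the space $V$ lies in its kernel. By Proposition \ref{ker}, $\ca^2V=0$, a contradiction.
\end{proof}

Let $\Sigma=Q+\{iQ,Q'\}^\perp$, with orthogonality in $L^2$. By the implicit function theorem, a phase shift and a translation take any $q$ with small $d(q)$ to a point of $\Sigma$ close to $Q$. We say that $Q$ is a \emph{strict minimizer} if it is a strict local minimum of $H$ on $\Sigma\cap\{M=M(Q),\ P=P(Q)\}$. The tangent space of this manifold at $Q$ is $\cz_0$, and the Hessian is $S''|_{\cz_0}$. So regular waves are strict minimizers.

\begin{lemma}\label{orb}
A strict minimizer is orbitally stable.
\end{lemma}

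\begin{proof}
Otherwise, for some arbitrarily small $\epsilon>0$, there are $q_n$ with $d(q_n)=\epsilon$ and $(M,P,H)(q_n)\to(M,P,H)(Q)$. A subsequence converges to some $q_*$, weakly in $H^1$ and uniformly. The functionals $M$, $P$ and $H-\|q_x\|_{L^2}^2$ pass to the limit. Also $d(q_*)\le\epsilon$, because the orbit of $Q$ is compact. So $q_*$ satisfies the constraints and $H(q_*)\le H(Q)$, which forces $d(q_*)=0$. Then $H(q_n)\to H(q_*)$, so the convergence is strong. This contradicts $d(q_n)=\epsilon$.
\end{proof}

\subsection{The degenerate stable waves}
We call a wave \emph{exceptional} if it satisfies \eqref{trig}, or if $\rho_1\notin\R$ and $\ze_2=L_2=0$.

\begin{lemma}\label{curve}
At an exceptional wave $Q$, the map $(L,M+\ga,P)$ has rank three. On its level curve through $Q$, all waves close to $Q$, other than $Q$, are regular.
\end{lemma}

\begin{proof}
By \eqref{dPi} and continuity, the differentials of $L$, $M+\ga$, $P$ span the same space as
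$$\eta_k=\sum_j(\ze_j-m)^kL_j\,d\ze_j,\qquad k=0,1,2,\qquad m=\tfrac12(\ze_1+\ze_2).$$

Suppose first that $\ze_2=L_2=0$ at $Q$, so that $\om=0$. Then $\om,\ze_1,\ze_3$ are local coordinates, with $\ze_2=\om^2/(\ze_1|\ze_3|^2)$. Since $L_1L_3L_4\ne0$, the equations $\eta_k=0$ are independent and give $d\ze_j=O(L_2)\,d\ze_2$ for $j\ne2$. The level curve is parametrized by $\om$, and on it $L_2=O(\om)$. Hence $\ze_1$ and $\ze_3$ change by $O(\om^3)$, whereas $\ze_2=C\om^2+O(\om^3)$ with $C>0$. By Lemma \ref{signs}(3), $\Delta>0$ for small $\om\neq0$.

Suppose next that \eqref{trig} holds. Then $\om\neq0$. Writing $\ze_{1,2}=m\pm\sqrt\ve$, we may use $m,\ve,\ze_3$ as local coordinates. By \eqref{Lgap} for $\ve>0$, and by analyticity,
$$L=2\pi\Big(f(m)+\frac\ve4f''(m)\Big)+O(\ve^2),\qquad f(\ze)=|\ze-\ze_3|^{-1}.$$
At $Q$ we have $f'(m)=0$ and $f''(m)<0$. Therefore $L_m=0$, $L_{mm}=4L_\ve\neq0$ and $L_3\neq0$ there. The contributions of $j=1,2$ to $\eta_0,\eta_1,\eta_2$ are, respectively,
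$$L_m\,dm+L_\ve\,d\ve,\qquad 2\ve L_\ve\,dm+\tfrac12L_m\,d\ve,\qquad \ve(L_m\,dm+L_\ve\,d\ve),$$
and these are continuous across $\ve=0$. So the $\eta_k$ are independent at $Q$, with common kernel spanned by $\p_m$.

Parametrize the level curve by $t=m-m(Q)$. Then $\dot\ve$ and $\dot\ze_3$ are $O(t)$, and $L_m=L_{mm}t+O(t^2)$. The equations $\eta_1=\eta_2=0$ improve this to $\dot\ze_3,\dot\ze_4=O(t^2)$. The equation $\eta_0=0$ then gives $\dot\ve=-4t+O(t^2)$. Thus $\ve<0$ for small $t\ne0$, so $R$ has no real roots. By Lemma \ref{signs}(1), these waves are regular.
\end{proof}

The next argument plays the role of the convexity criterion of \cite{GSS}.

\begin{proposition}\label{exc}
Exceptional waves are strict minimizers.
\end{proposition}

\begin{proof}
By Lemma \ref{curve} and Propositions \ref{ker} and \ref{pos}, $S''|_{\cz_0}$ is non-negative, with a kernel of dimension at most one. We may assume that the dimension is one.

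For $\ga'$ near $\ga$, identify $H^1_{\ga'}$ with $H^1_\ga$ through multiplication by $e^{i(\ga'-\ga)x/L}$. Let $\Sigma_{\ga'}$ consist of those $q\in H^1_{\ga'}$ which correspond to points of $\Sigma$ near $Q$ and satisfy
$$M(q)=M(Q)+\ga-\ga',\qquad P(q)=P(Q).$$
This is a smooth family of Hilbert manifolds. Choose coordinates $(\alpha,w)$ on them, where $\alpha\in\R$ corresponds to the kernel and $w$ to a complement on which $S''$ is coercive. By the implicit function theorem, $H$ has a unique critical point in $w$ near $0$, which is a strict minimum. Call the minimum value $\Phi(\alpha,\ga')$. We must show that $\alpha=0$ is a strict local minimum of $\Phi(\cdot,\ga)$.

The zeros of $\Phi_\alpha$ are the critical points of $H$ on $\Sigma_{\ga'}$. Such points are smooth. The Lagrange multipliers of the two conditions defining $\Sigma$ vanish, as one sees by testing against $iq$ and $q_x$. So these points solve \eqref{EL}, with multipliers close to $c,\lambda$. Up to symmetries, they are precisely the waves near $Q$ on the curve of Lemma \ref{curve}.

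It follows that, in a small rectangle around $(0,\ga)$, we have $\Phi_{\alpha\alpha}>0$ at each zero of $\Phi_\alpha$ other than $(0,\ga)$. Moreover, there is a sequence of distinct such zeros $(\alpha_n,\ga_n)\to(0,\ga)$.

In particular $\Phi_\alpha(\cdot,\ga)$ has at most one zero on each side of $0$, so $\ga_n\ne\ga$ for large $n$. Then $\alpha_n$ is the only zero of $\Phi_\alpha(\cdot,\ga_n)$, and $(\alpha-\alpha_n)\Phi_\alpha(\alpha,\ga_n)\ge0$. In the limit, $\alpha\,\Phi_\alpha(\alpha,\ga)\ge0$. Equality at some $\alpha\neq0$ is impossible, since $\Phi_\alpha$ would change sign there.
\end{proof}

To summarize, suppose that $F$ has real roots or that $\Delta\ge0$. By Lemmas \ref{signs} and \ref{curve}, the wave is a limit of regular waves, and so it is spectrally stable. Regular and exceptional waves are orbitally stable.

\section{Analysis of the unstable waves}\label{sec5}
Throughout this section $\rho_1,\rho_2$ are not real.

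\subsection{Choice of the spectral parameter}
For $\ze\in[\ze_2,\ze_1]$ we have $R(\ze)\le0$, and we claim that $B$ has no zeros. Suppose that $B(x_0)=0$. Then $A(x_0)=0$ by \eqref{R}. By \eqref{AB}, the pair $(A,B)$ solves the linear system
$$B'=i\ze B-2iAQ,\qquad A'=\ze\Im(Q\bar B).$$
So $B\equiv0$ and $\rho'\equiv0$, a contradiction. Hence
$$\ci(\ze)=\int_0^L\frac QB\,dx$$
is continuous on $[\ze_2,\ze_1]$. It is real, because $\Im(Q/B)$ is $\rho'$ times a function of $\rho$, by \eqref{AB}. For generic waves $Q/B=1/(\ze-z)$, so \eqref{rauch} with $k=0$ gives
\begin{equation}\label{Iend}
\ci(\ze_j)=-2L_j,\qquad j=1,2 .
\end{equation}
By continuity this holds for all waves with $\rho_1\notin\R$.

If $\om=0$, then $\ze_2=0$ and $B$ is constant at $\ze=0$. So the condition $\ze_2=L_2=0$ is equivalent to $\om=0$, $\int_0^LQ=0$. It remains to treat the waves with $\Delta\le0$ that are not exceptional. For them, Lemma \ref{signs} and \eqref{Iend} provide a number $\ze>0$ with
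\begin{equation}\label{I0}
\ci(\ze)=0,
\end{equation}
where $\ze\in(\ze_2,\ze_1)$ if $\Delta<0$, and $\ze\in\{\ze_1,\ze_2\}$ if $\Delta=0$. We fix this $\ze$ and put
$$\beta=\sqrt{\ze/2},\qquad \Omega=\tfrac12\sqrt{-R(\ze)}.$$
Thus $\Omega>0$ if $\Delta<0$, and $\Omega=0$ if $\Delta=0$.

\subsection{The Darboux transformation}
We use the transformation in the following form.

\begin{lemma}\label{dt}
Let $G=a+ib$ and $\chi$ be smooth functions of $(t,x)$, with $a,b,\chi$ real, and let $N=|G|^2+\beta^2$. Suppose that
\begin{equation}\label{chi}
\chi_x=2\beta a,\qquad \chi_t=-2\beta(Na+b_x).
\end{equation}
Then $q_+=e^{i\chi}(G-\beta)$ solves \eqref{dnls} if and only if $q_-=e^{-i\chi}(G+\beta)$ does.
\end{lemma}

\begin{proof}
We have $|q_+|^2=N-\chi_x$. So the left side of \eqref{dnls} at $q_+$, multiplied by $e^{-i\chi}$, is
$$iG_t+G_{xx}+i\big(N(G-\beta)\big)_x+i\chi_xG_x-(\chi_t+N\chi_x)(G-\beta).$$
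By \eqref{chi} and the identity $-iN_x+2iaG_x+2b_xG=0$, this equals
$$iG_t+G_{xx}+i(NG)_x-2\beta^2b_x.$$
Both this expression and \eqref{chi} are unchanged under $(\beta,\chi)\mapsto(-\beta,-\chi)$.
\end{proof}

We now represent the wave as $q_+$. Let $W=\Omega+iA$. By \eqref{R}, $|W|=\beta|B|>0$. Define
$$Z=-\frac{i\beta B}W,\qquad G=a+ib=\frac QZ+\beta,\qquad \nu=N+\ze-c .$$
Then $|Z|=1$, $Z\in H^1_\ga$, and $G$ is $L$-periodic. Since $Q/B=-i\beta(G-\beta)/W$, the identities \eqref{AB} give $A'=-2\beta\Re\big((G-\beta)\bar W\big)$ and
\begin{equation}\label{Z}
\frac{Z'}Z=i\ze+2i\beta(G-\beta)+2\Omega\frac QB-\frac{W'}W=2i\beta a .
\end{equation}
Next, $\rho=N-2\beta a$, so that $A=\frac\om2+\beta^2(\nu-2\beta a)$. We also put
$$\tilde A=2\beta^2\nu-A=-\frac\om2+\beta^2(\nu+2\beta a).$$
By \eqref{Z} and the definition of $B$, the relation $B/Z=iW/\beta$ reads $\nu(G-\beta)-iG'=iW/\beta$. Equivalently,
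\begin{equation}\label{Xi}
\nu(G+\beta)-iG'=\frac{\tilde A+i\Omega}\beta,
\end{equation}
or, in real and imaginary parts,
\begin{equation}\label{ab}
a'=\nu b-\frac\Omega\beta,\qquad b'=-(N-c)a-\frac\om{2\beta}.
\end{equation}
Let $\xi=x-ct$. By \eqref{Z} and \eqref{ab}, the functions $G(\xi)$ and $e^{i\chi}=e^{i\om t}Z(\xi)$ satisfy \eqref{chi}, and $q_+=e^{i\om t}Q(\xi)$. From \eqref{ab} we also get
\begin{equation}\label{At}
\tilde A'=2\beta b\tilde A-2\beta\Omega(a+\beta),\qquad (a+\beta)A+(a-\beta)\tilde A=-2\beta^2b' .
\end{equation}

\begin{lemma}\label{Y}
The system
\begin{equation}\label{lin}
Y_\xi=2\beta(a+\beta+bY),\qquad Y_t=-2\tilde A-2\Omega Y
\end{equation}
has a real solution $Y(t,\xi)$ which is $L$-periodic in $\xi$ and such that $1/Y\to0$ in every $C^k$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $\Omega>0$. Taking the real part of \eqref{Z} and integrating gives $\beta\int_0^Lb=\Omega\,\ci(\ze)=0$. So
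\begin{equation}\label{Y1}
Y=-\frac{\tilde A}\Omega+\exp\Big(-2\Omega t+2\beta\int_0^\xi b\Big)
\end{equation}
is periodic. It solves \eqref{lin} by \eqref{At}.

Let $\Omega=0$, so that $B/Z=-A/\beta$. Differentiating \eqref{R} in $\ze$ gives
$$R'(\ze)=4A(2\ze+\rho-c)-2|B|^2-4\ze\Re(Q\bar B)=\frac{2A\tilde A}{\beta^2}.$$
The root $\ze$ is simple, so $A\tilde A$ is a non-zero constant. Dividing the second identity in \eqref{At} by it and integrating, we find
$$\int_0^L\frac{a+\beta}{\tilde A}=-\int_0^L\frac{a-\beta}A=\frac{\ci(\ze)}\beta=0 .$$
So
$$Y=\tilde A(\xi)\Big(-2t+2\beta\int_0^\xi\frac{a+\beta}{\tilde A}\Big)$$
is periodic. It solves \eqref{lin} by \eqref{At}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
Define $\theta\in(0,2\pi)$ by $e^{i\theta}=\frac{Y+i}{Y-i}$, and put
$$\hat\chi=\chi+\theta,\qquad \hat G=e^{i\theta}(G+\beta)-\beta .$$
We check that $(\hat G,\hat\chi)$ satisfies \eqref{chi}. Since $e^{i\theta}-1=\frac{2(iY-1)}{1+Y^2}$ and $d\theta=-\frac{2\,dY}{1+Y^2}$, the system \eqref{lin} becomes, in the variables $(t,x)$,
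\begin{equation}\label{theta}
\theta_x=2\beta\Re\big[(e^{i\theta}-1)(G+\beta)\big],\qquad
\theta_t+c\theta_x=-2\Re\big[(e^{i\theta}-1)(\tilde A+i\Omega)\big].
\end{equation}
The first equation says that $\hat\chi_x=2\beta\Re\hat G$. Given the first equation of \eqref{chi}, the second one is equivalent to
$$\chi_t+c\chi_x=-2\beta\Re\big[\nu(G+\beta)-iG_x\big]+2\beta^2\big(|G+\beta|^2+\ze-c\big).$$
On passing from $G$ to $\hat G$, the modulus $|G+\beta|$ is unchanged and $\nu$ becomes $\nu-\theta_x$. So $\nu(G+\beta)-iG_x$ is multiplied by $e^{i\theta}$. By \eqref{Xi} and the second equation of \eqref{theta}, the pair $(\hat G,\hat\chi)$ satisfies \eqref{chi}.

The pairs $(G,\chi)$ and $(\hat G,\hat\chi)$ have the same $q_-$. Applying Lemma \ref{dt} twice, we conclude that $\hat q=e^{i\hat\chi}(\hat G-\beta)$ solves \eqref{dnls}. Explicitly, $\hat q=e^{i\om t}\hat Q(t,x-ct)$, where
\begin{equation}\label{hat}
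\hat Q=Q+Z\,(e^{i\theta}-1)\big[(e^{i\theta}+1)(G+\beta)-2\beta\big].
\end{equation}
This solution is smooth and global, it lies in $H^1_\ga$, and $\hat Q\to Q$ in every $C^k$ as $t\to-\infty$.

Suppose that $d(\hat q(t))=0$ for all $t$. Then each $\hat Q(t,\cdot)$ solves \eqref{prof}, so $\hat Q_t=0$ and $\hat Q=Q$. Since $e^{i\theta}\neq1$, \eqref{hat} gives $(e^{i\theta}+1)(G+\beta)=2\beta$. This is impossible, because $\theta(t,\xi)$ depends on $t$. So $d(\hat q(t_0))>0$ for some $t_0$. The initial data $\hat q(-n)$, $n\to\infty$, show that $Q$ is orbitally unstable.

Finally, let $\Delta<0$. By \eqref{Y1}, $\hat Q$ is a smooth function of $(e^{2\Omega t},\xi)$ up to $e^{2\Omega t}=0$, and
$$\hat Q=Q+e^{2\Omega t}w+O(e^{4\Omega t}),\qquad w=4iZG\exp\Big(-2\beta\int_0^\xi b\Big)\in H^1_\ga .$$
Substituting in the equation gives $\ca w=2\Omega w$. We have $w\neq0$, since $G\equiv0$ would make $\rho$ constant. So $\sqrt{-R(\ze)}>0$ is an eigenvalue of $\ca$, and Theorem \ref{main} is proved. \qed

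\end{document}
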